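\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Weighted inequalities for $p\le 1$]
{The weights for the Fefferman--Stein inequality when $p\le 1$, with applications to singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p\le 1$ we characterize the weights $w$ for which a function is controlled in $L^p(w)$ by its sharp maximal function. The condition is a reverse H\"older inequality with exponent $1/(1-p)$ between pieces of $Mw$ and pieces of $w$. The same classes characterize the control of singular integrals by $M_r$ in $L^p(w)$ when $r>1$ and $p\le r$. For the Coifman--Fefferman inequality the condition is necessary, and for $p<1$ its Lorentz version is sufficient. We also show that for $p\le1$ Muckenhoupt's $C_p$ condition implies neither inequality, and that the two inequalities are not equivalent. For $p<1$ the Coifman--Fefferman inequality can hold for the Hilbert transform and fail for a Calder\'on commutator.
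\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be a weight on $\rn$, that is, a nonnegative locally integrable function which is not zero almost everywhere. For $0<p<\infty$ we study the Fefferman--Stein inequality
\begin{equation}\label{FS}
\|f\|_{L^p(w)}\le C\|f^\#\|_{L^p(w)}
\end{equation}
and the Coifman--Fefferman inequality
\begin{equation}\label{CF}
\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)}.
\end{equation}
Here $M$ is the Hardy--Littlewood maximal operator, $f^\#$ is the sharp maximal function and $T$ is a Calder\'on--Zygmund operator. In \eqref{FS}, $f$ is locally integrable and the sets $\{|f|>t\}$, $t>0$, have finite measure. Singular integrals are applied to bounded functions with compact support. Both right-hand sides are infinite for every $f\neq0$ unless
\begin{equation}\label{tail}
\int_{\rn}\frac{w(x)}{(1+|x|)^{np}}\,dx<\infty ,
\end{equation}
so only weights satisfying \eqref{tail} are of interest.

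The inequalities go back to \cite{FS72} and \cite{CF74}, and they hold for $w\in A_\infty$. The problem of finding all the weights for which they hold starts with Muckenhoupt \cite{Mu81}; it is stated for \eqref{CF} in the whole range $0<p<\infty$ in \cite{CLRT}. Work on it has centered on the class $C_p$, defined by
\[
w(E)\le C\Big(\frac{|E|}{|Q|}\Big)^{\delta}\int_{\rn}(M\chi_Q)^pw
\]
for some $C,\delta>0$, all cubes $Q$ and all measurable $E\subset Q$. Three groups of results are relevant here.
\begin{itemize}
\item For $1<p<\infty$, $C_p$ is necessary and $C_{p+\epsilon}$ is sufficient, both for \eqref{CF} with the Riesz transforms \cite{Mu81,Sa83} and for \eqref{FS} \cite{Ya90}. Muckenhoupt's conjecture that $C_p$ is sufficient is the subject of the recent paper of Lerner and Ombrosi \cite{LO26}. The weak-type inequalities were characterized in \cite{Le20a}.
\item For $0<p\le1$, \eqref{CF} holds if $w\in C_{1+\epsilon}$; see \cite{CLPR}, and \cite{CLRT} for rough kernels. We know of no characterization in this range.
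\item On a Banach function space Lerner gave a dual form of \eqref{FS} in \cite{Le10}, and in \cite{Le20b} he proved that \eqref{FS} and \eqref{CF} are equivalent under an additional hypothesis on the space.
\end{itemize}

In this paper we solve the problem for \eqref{FS} in the range $0<p\le1$. Let $\|\cdot\|_{q,Q}$ be the norm of $L^q(Q,dx/|Q|)$. For $U\ge0$ and $1<q\le\infty$ we write $U\prec_q w$ if there are a constant $C$, a sequence of cubes $Q_j$, and nonnegative functions $h_j$, $w_j$ supported in $Q_j$ such that
\begin{equation}\label{pieces}
U\le\sum_jh_j,\qquad \sum_jw_j\le w,\qquad \|h_j\|_{q,Q_j}\le C\|w_j\|_{1,Q_j}.
\end{equation}
For $0<p\le1$ we say that $w\in\W_p$ if \eqref{tail} holds and
\[
Mw\prec_q w\qquad\text{with } q=\frac1{1-p}\quad(q=\infty\text{ if }p=1).
\]

Our use of $A_1$ majorants comes from the extrapolation argument of Duoandikoetxea and Rosenthal for Morrey spaces \cite{DR}. They dualize the norm on a ball, majorize the resulting function by an $A_1$ weight and use a weighted Lebesgue inequality. They return to the Morrey norm by separating a local part from parts on which the maximal function is essentially constant. Now $Mf(y)^p$ is a Morrey norm of $|f|^p$, with exponent $1/p$, taken over the cubes that contain $y$. Thus $\int(Mf)^pw$ is an integral of Morrey norms, and the $h_j$ in \eqref{pieces} are the dual functions. The Morrey parameter has here the endpoint value $n$, at which the geometric series of \cite{DR} diverges, so the $h_j$ cannot be majorized one at a time. It turns out that $\W_p$ consists exactly of the weights for which an $A_1$ majorant of this form exists globally.

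Section \ref{prelim} contains the duality behind \eqref{pieces}. In Section \ref{secFS} we prove the main result: under \eqref{tail}, inequality \eqref{FS} holds if and only if $w\in\W_p$ (Theorem \ref{main}). Since $L^p(w)$ has no dual for $p<1$, the necessity is obtained by an absorption argument, which works equally well for a single Riesz transform.

In Section \ref{secext} we extrapolate from $A_1$ to $\W_p$. This characterizes the weights for \eqref{CF} with $M_r$ in place of $M$, for $r>1$ and $0<p\le r$ (Theorem \ref{Mr}). For \eqref{CF} itself we do not obtain a characterization. We get a necessary condition and, for $p<1$, a sufficient one that differs from it only in a Lorentz index (Theorem \ref{thCF}).

The examples of Section \ref{secex} explain this gap. For every $p\le1$ the condition $C_p$ is insufficient for both inequalities, and \eqref{FS} does not imply \eqref{CF}. For $p<1$ the weights for \eqref{CF} with the Hilbert transform are not the same as those for \eqref{CF} with all Calder\'on--Zygmund operators.

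\section{Preliminary results and reverse H\"older inequalities by pieces}\label{prelim}

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $f_Q$ is the average of $f$ on $Q$. For $s\ge1$ we put
\[
M_sf(x)=\sup_{Q\ni x}\|f\|_{s,Q},\qquad M_s^\#f(x)=\sup_{Q\ni x}\|f-f_Q\|_{s,Q},
\]
so that $M=M_1$ and $f^\#=M_1^\#f$. We write $A\lesssim B$ for $A\le CB$. The notation $U\prec_{q,t}w$ means that \eqref{pieces} holds with the Lorentz norm of $L^{q,t}(Q_j,dx/|Q_j|)$ in place of $\|\cdot\|_{q,Q_j}$.

The local sharp maximal function is
\[
m^\#f(x)=\sup_{Q\ni x}\,\inf_c\big((f-c)\chi_Q\big)^*(\lambda_n|Q|),
\]
where $^*$ denotes the decreasing rearrangement and $\lambda_n>0$ is a small dimensional constant. We need the following known results.
\begin{itemize}
\item[(i)] If the sets $\{|f|>t\}$ have finite measure, then $\int|f|w\le C_n\int m^\#f\,Mw$ for every weight $w$ \cite{Le04}.
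\item[(ii)] $M(m^\#f)\lesssim f^\#$ \cite{JT85}, and $m^\#(Tf)\lesssim Mf$ for every Calder\'on--Zygmund operator $T$ \cite{JT85,AP94}.
\item[(iii)] If a family $\mathcal S$ of dyadic cubes satisfies $\sum_{Q\in\mathcal S,\,Q\subset R}|Q|\le\Lambda|R|$ for all dyadic $R$, then there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/\Lambda$ \cite[Section 6]{LN19}.
\end{itemize}
For $0<p\le1$ we have $\big||f|^p-|c|^p\big|\le|f-c|^p$. Hence (i) applied to $|f|^p$ gives
\begin{equation}\label{Lp}
\int|f|^pw\le C_n\int(m^\#f)^p\,Mw .
\end{equation}

The next proposition is an integrated form of the description of the predual of a Morrey space by blocks (see \cite{Zo86}).

\begin{proposition}\label{dual}
Let $1\le s<\infty$, $q=s'$, and let $w$ satisfy \eqref{tail} with $p=1/s$. For measurable $U\ge0$ we have $U\prec_qw$ if and only if
\begin{equation}\label{dualineq}
\int gU\le C\int M_sg\;w\qquad\text{for all } g\ge0 .
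\end{equation}
\end{proposition}

\begin{proof}
If \eqref{pieces} holds, H\"older's inequality gives
\begin{equation}\label{holder}
\int gh_j\le C\|g\|_{s,Q_j}\int w_j\le C\int M_sg\;w_j ,
\end{equation}
and we sum in $j$.

Assume now \eqref{dualineq}. By \eqref{tail}, $M_sg\in L^1(w)$ when $g$ is bounded with compact support, so $U$ is locally integrable. Let $\mathcal Q$ be the family of triples of dyadic cubes. Every cube lies in a member of $\mathcal Q$ of comparable size. After multiplying $U$ by a constant we therefore have
\begin{equation}\label{dual1}
\int gU\le\int\sup_{Q\in\mathcal Q}\big(\|g\|_{s,Q}\chi_Q\big)\,w .
\end{equation}
Call $(h_Q,\theta_Q)_{Q\in\mathcal Q}$ admissible if $h_Q,\theta_Q\ge0$ are supported in $Q$, $\sum_Q\theta_Q\le1$ and $\|h_Q\|_{q,Q}\le\|\theta_Qw\|_{1,Q}$. Let $\mathcal K$ be the set of real $u\in L^1_{\rm loc}$ such that $u\le\sum_Qh_Q$ for an admissible system with finitely many nonzero terms. This set is convex.

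We claim that $U$ is in the closure of $\mathcal K$ in $L^1_{\rm loc}$. Otherwise the Hahn--Banach theorem gives a bounded $g$ with compact support such that $\int gU>\sup_{u\in\mathcal K}\int gu$. Since $\mathcal K$ contains all nonpositive functions, $g\ge0$. Given finitely many cubes of $\mathcal Q$, partition their union according to which of them maximizes $\|g\|_{s,Q}\chi_Q$. Let the $\theta_Q$ be the characteristic functions of the parts, and take $h_Q$ extremal in H\"older's inequality, so that $\int gh_Q=\|g\|_{s,Q}\int\theta_Qw$. By monotone convergence $\sup_{u\in\mathcal K}\int gu$ is at least the right-hand side of \eqref{dual1}, a contradiction.

Thus $U=\lim u^i$ in $L^1_{\rm loc}$, with $u^i\le\sum_Qh^i_Q$ and $(h^i_Q,\theta^i_Q)$ admissible. Along a diagonal subsequence, $\theta_Q^i\to\theta_Q$ weak$^*$ in $L^\infty(Q)$ and $h^i_Q\to h_Q$ weak$^*$ in $L^q(Q)$ for each $Q$. The limit is admissible. Let $\varphi\ge0$ be continuous with compact support, and put
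\[
\psi_\epsilon=\sup\{\|\varphi\|_{s,Q}\chi_Q:\ Q\in\mathcal Q,\ \ell(Q)\notin[\epsilon,1/\epsilon]\}.
\]
Only finitely many $Q\in\mathcal Q$ with $\ell(Q)\in[\epsilon,1/\epsilon]$ meet the support of $\varphi$. We pass to the limit in these terms and estimate the others as in \eqref{holder}. This gives
\[
\int\varphi U\le\sum_Q\int\varphi h_Q+\int\psi_\epsilon w .
\]
As $\epsilon\to0$ we have $\limsup\psi_\epsilon\le\varphi$, and $\psi_\epsilon\le M_s\varphi\in L^1(w)$. Since $\sum h_Q$ is locally integrable by \eqref{holder}, we conclude that $U\le\sum_Qh_Q+w$ a.e.

It remains to see that $w\prec_\infty w$, because two decompositions can be combined after halving the $w_j$. By the theorems of Lebesgue and Vitali, almost all of $L_k=\{2^k<w\le2^{k+1}\}$ is covered by disjoint cubes $Q$ with $|Q\cap L_k|\ge|Q|/2$. For each such cube take both pieces equal to $w\chi_{Q\cap L_k}$.
\end{proof}

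The separation of a local part and a constant part is used in the following form.

\begin{lemma}\label{local}
(a) If $r>1$, then $M_r(Mf)\lesssim M_rf$.

(b) If $0<p<1$, $q=1/(1-p)$ and $U\prec_{q,1}w$, then $\int(Mf)^pU\lesssim\int(Mf)^pw$.
\end{lemma}

\begin{proof}
If a cube $R$ meets $Q$ and is not contained in $3Q$, then $Q\subset3R$. Hence
\[
Mf\le M(f\chi_{3Q})+3^n\inf_QMf\quad\text{on }Q .
\]
The boundedness of $M$ on $L^r$ gives (a). By the weak $(1,1)$ inequality, the norm of $(Mf)^p$ in $L^{1/p,\infty}(Q,dx/|Q|)$ is at most $C\inf_Q(Mf)^p$. H\"older's inequality for Lorentz spaces then yields $\int(Mf)^ph_j\lesssim\inf_{Q_j}(Mf)^p\int w_j$, and (b) follows.
\end{proof}

\section{The Fefferman--Stein inequality}\label{secFS}

We begin with the necessary condition. For each dyadic cube $Q$ fix a smooth $\varphi_Q$ with $\chi_{3Q}\le\varphi_Q\le\chi_{5Q}$ and $|\nabla\varphi_Q|\lesssim1/\ell(Q)$. Our test functions are smooth versions of the adjoint of a linearized maximal operator, a device used for \eqref{FS} in \cite{Le10}.

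\begin{lemma}\label{sweep}
Let $1\le s<\infty$. Let $\mathcal S$ be a finite family of dyadic cubes, let the sets $E_Q\subset5Q$ be pairwise disjoint, and let $g\ge0$ be locally integrable. Then
\begin{equation}\label{Phi}
\Phi=\sum_{Q\in\mathcal S}\Big(\frac1{|Q|}\int_{E_Q}g\Big)\varphi_Q
\end{equation}
satisfies $M_s^\#\Phi\le C_{n,s}M_sg$.
\end{lemma}

\begin{proof}
Fix a cube $R\ni x$. Only the cubes with $5Q\cap R\ne\emptyset$ matter. Let $\Phi_1$ be the sum over those with $\ell(Q)\le\ell(R)$ and $\Phi_2$ the sum over the rest. In the first case $5Q\subset11R$, so for $h\ge0$
\[
\int\Phi_1h\lesssim\int_{11R}g\,Mh\lesssim\|g\chi_{11R}\|_s\|h\|_{s'} .
\]
Hence $\|\Phi_1\|_{s,R}\lesssim M_sg(x)$. In the second case $x\in7Q$, so each coefficient is at most $7^nMg(x)$. There are boundedly many such cubes of each size, and the oscillation of $\varphi_Q$ on $R$ is $O(\ell(R)/\ell(Q))$. The oscillation of $\Phi_2$ on $R$ is therefore $O(Mg(x))$.
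\end{proof}

Let $R_1$ be the first Riesz transform, which is the Hilbert transform if $n=1$.

\begin{proposition}\label{nec}
Let $1\le r<\infty$, $0<p\le r$ and $s=r/p$. Let $w$ satisfy \eqref{tail} with $p/r$ in place of $p$. Assume either that $r=1$ and \eqref{FS} holds for $f\in C_c^\infty$, or that
\begin{equation}\label{riesz}
\|R_1f\|_{L^p(w)}\le C\|M_rf\|_{L^p(w)} .
\end{equation}
Then there exists $V\in A_1$ with $w\le V$ and $V\prec_{s'}w$.
\end{proposition}

\begin{proof}
Put $Q^+=Q+2\ell(Q)e_1\subset 5Q$ and $\eta=5^{-n}/4$.

\emph{Step 1.} Let $\mathcal S$ be a family of dyadic cubes, let $E_Q\subset Q^+$ be pairwise disjoint with $|E_Q|\ge\eta|Q|$, and let $a_Q\ge0$. We claim that
\begin{equation}\label{K}
\int\Big(\sum_{Q\in\mathcal S}a_Q^{2/p}\chi_Q\Big)^{p/2}w\lesssim\int M_s\Big(\sum_{Q\in\mathcal S}a_Q\chi_{E_Q}\Big)w .
\end{equation}
By monotone convergence we may take $\mathcal S$ finite. With $g=\sum a_Q^{1/p}\chi_{E_Q}$ the right-hand side is $\int(M_rg)^pw$. Under the first assumption, apply \eqref{FS} to the function \eqref{Phi}. It satisfies $\Phi\ge\eta\sum a_Q^{1/p}\chi_Q$ and $\Phi^\#\lesssim Mg$, which gives \eqref{K}. Under the second assumption, apply \eqref{riesz} to $\sum\pm a_Q^{1/p}\chi_{E_Q}$ and average the $p$-th powers over the signs. The kernel of $R_1$ has constant sign and size $|Q|^{-1}$ on $Q\times Q^+$, so $|R_1\chi_{E_Q}|\gtrsim1$ on $Q$. Khintchine's inequality now gives \eqref{K}.

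\emph{Step 2.} We show that for continuous $\Phi\ge0$ with compact support
\begin{equation}\label{step2}
\int M_s\Phi\;w\lesssim\int M_s^\#\Phi\;w .
\end{equation}
Let $\Phi\neq0$, write $G=M_s^\#\Phi$, and let $M^d$ be the dyadic maximal operator. A cube containing $x$ can be compared with a dyadic cube of about the same size containing $x$, and this gives
\begin{equation}\label{Md}
M_s\Phi\le M^d\Phi+C_nG .
\end{equation}
If $|Q|\ge2|\operatorname{supp}\Phi|$, then $\Phi$ vanishes on half of $Q$, so $\Phi_Q\le2G$ on $Q$. Start from one generation of dyadic cubes of this size. Inside each chosen cube $Q$ choose the maximal dyadic $P$ with $\|\Phi-\Phi_Q\|_{1,P}>2\|\Phi-\Phi_Q\|_{1,Q}$, and iterate. The cubes $P$ cover at most half of $Q$. Hence the chosen cubes satisfy the hypothesis of (iii) with $\Lambda=2$, and their translates $Q^+$ satisfy it with $\Lambda=2\cdot5^n=1/(2\eta)$.

Let $\mathcal S$ consist of the chosen cubes for which
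\[
|\{y\in Q^+:\Phi(y)<\Phi_Q/2\}|\le\eta|Q| .
\]
By (iii) there are disjoint sets $E_Q\subset Q^+$, $Q\in\mathcal S$, with $|E_Q|\ge\eta|Q|$ and $\Phi\ge\Phi_Q/2$ on $E_Q$. From \eqref{K} we obtain
\begin{equation}\label{K2}
\int\Big(\sum_{Q\in\mathcal S}\Phi_Q^{2/p}\chi_Q\Big)^{p/2}w\lesssim\int M_s\Phi\;w .
\end{equation}

Let $\lambda\ge8\cdot5^n/\eta$ and suppose that $M^d\Phi(x)>\lambda G(x)$. Take a dyadic $R\ni x$ with $\Phi_R>\lambda G(x)$ and $\Phi_R\ge M^d\Phi(x)/2$. Then $R$ is contained in an initial cube. Let $Q_0\supset\dots\supset Q_L$ be the chosen cubes that contain $R$. By construction,
\[
\Phi_{Q_0}\le2G(x),\quad|\Phi_{Q_{i+1}}-\Phi_{Q_i}|\le2^{n+1}G(x),\quad|\Phi_R-\Phi_{Q_L}|\le2G(x).
\]
Consequently at least $2^{-n-3}\lambda$ of the cubes $Q=Q_i$ satisfy $\Phi_Q\ge\Phi_R/2$. For each of them, comparison with $\Phi_{5Q}$ shows that
\[
\|\Phi-\Phi_Q\|_{1,Q^+}\le2\cdot5^nG(x)\le4\cdot5^n\lambda^{-1}\Phi_Q ,
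\]
so $Q\in\mathcal S$ by Chebyshev's inequality. The integrand on the left of \eqref{K2} is therefore at least $c\lambda^{p/2}M^d\Phi(x)w(x)$. Together with \eqref{Md} this gives
\[
\int M_s\Phi\;w\le(\lambda+C_n)\int Gw+C\lambda^{-p/2}\int M_s\Phi\;w ,
\]
with $C$ independent of $\lambda$ and $\Phi$. The left-hand side is finite by \eqref{tail}, and \eqref{step2} follows on taking $\lambda$ large.

\emph{Step 3.} For $U\ge0$ let $\|U\|_*$ be the least constant in \eqref{dualineq}. This functional is countably subadditive and $\|w\|_*\le1$. Given a finite family $\mathcal S$ of dyadic cubes, choose disjoint $E_Q\subset Q$ with $\max_{Q\in\mathcal S}U_{3Q}\chi_Q=\sum U_{3Q}\chi_{E_Q}$. With $\Phi$ as in \eqref{Phi}, Step 2 and Lemma \ref{sweep} give
\[
\int g\max_{Q\in\mathcal S}U_{3Q}\chi_Q\le\int\Phi U\le\|U\|_*\int M_s\Phi\;w\lesssim\|U\|_*\int M_sg\;w .
\]
Letting $\mathcal S$ increase to all the dyadic cubes we get $\|MU\|_*\le K\|U\|_*$ for some $K$. We now use the iteration of Rubio de Francia \cite{Ru84} and set $V=\sum_{k\ge0}(2K)^{-k}M^kw$. Then $w\le V$, $\|V\|_*\le2$ and $MV\le2KV$. Thus $V\in A_1$, and $V\prec_{s'}w$ by Proposition \ref{dual}.
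\end{proof}

\begin{theorem}\label{main}
Let $0<p\le1$, $q=1/(1-p)$, and let $w$ satisfy \eqref{tail}. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The Fefferman--Stein inequality \eqref{FS} holds.
\item $w\in\W_p$.
\item $\int|f|^pMw\le C\int(Mf)^pw$ for all $f$.
\item There exists $V\in A_1$ with $w\le V$ and $V\prec_qw$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{nec} shows that (a) implies (d), and (d) implies (b) because $Mw\le MV\lesssim V$. Proposition \ref{dual} with $g=|f|^p$ and $s=1/p$ shows that (b) and (c) are equivalent. Finally, \eqref{Lp}, (c) and (ii) give
\[
\int|f|^pw\lesssim\int(m^\#f)^pMw\lesssim\int M(m^\#f)^pw\lesssim\int(f^\#)^pw. \qedhere
\]
\end{proof}

\begin{remark}
For $p=1$ and $w>0$ the equivalence of (a) and (c) is the case $X=L^1(w)$ of Lerner's criterion \cite{Le10}. The last display of the proof follows his argument.
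\end{remark}

\begin{remark}\label{power}
Part (d) produces all the weights in $\W_p$. Take $V\in A_1$, cut it into pieces $h_j$ supported in cubes, and choose $w\le V$ with enough mass in the cubes for \eqref{pieces}. For instance, suppose that $0<a<n$, $w\le|x|^{-a}$ and $w(B(0,R))\ge cR^{n-a}$ for all $R$. Cutting along annuli of a large fixed ratio we get $|x|^{-a}\prec_\infty w$. Hence $w\in\W_p$ whenever $n(1-p)<a$, whatever the local structure of $w$.
\end{remark}

\section{Extrapolation and singular integrals}\label{secext}

The $A_1$ majorant transfers weighted Lebesgue inequalities to the classes $\W_p$. We state this for pairs of functions.

\begin{theorem}\label{extrap}
Let $0<p\le r$ and $1\le r<\infty$. Let $\mathcal F$ be a family of pairs of nonnegative measurable functions such that, for each $V\in A_1$,
\[
\|g\|_{L^p(V)}\le C_V\|f\|_{L^p(V)},\qquad(f,g)\in\mathcal F .
\]
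If $w\in\W_{p/r}$, then $\|g\|_{L^p(w)}\le C\|M_rf\|_{L^p(w)}$ for all $(f,g)\in\mathcal F$.
\end{theorem}

\begin{proof}
Take $V$ from Theorem \ref{main}(d). By Proposition \ref{dual},
\[
\int g^pw\le\int g^pV\lesssim\int f^pV\lesssim\int M_{r/p}(f^p)\,w=\int(M_rf)^pw. \qedhere
\]
\end{proof}

The class $\W_{p/r}$ cannot be enlarged, as the next result shows for $r>1$.

\begin{theorem}\label{Mr}
Let $1<r<\infty$ and $0<p\le r$, and let $w$ satisfy \eqref{tail} with $p/r$ in place of $p$. The inequality
\begin{equation}\label{CFr}
\|Tf\|_{L^p(w)}\le C\|M_rf\|_{L^p(w)}
\end{equation}
holds for every Calder\'on--Zygmund operator if and only if it holds for $R_1$, and if and only if $w\in\W_{p/r}$.
\end{theorem}

\begin{proof}
The necessity of $\W_{p/r}$ is Proposition \ref{nec}. Since \eqref{CF} holds for $A_1$ weights, Theorem \ref{extrap} applies to the pairs $(Mf,|Tf|)$, and Lemma \ref{local}(a) finishes the proof.
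\end{proof}

For $r=1$ we have the following.

\begin{theorem}\label{thCF}
Let $0<p\le1$, $q=1/(1-p)$, and let $w$ satisfy \eqref{tail}.
\begin{enumerate}[label=(\alph*)]
\item If \eqref{CF} holds for $R_1$, then $Mw\prec_qw$. In particular \eqref{FS} holds.
\item If $p<1$ and $Mw\prec_{q,1}w$, then \eqref{CF} holds for every Calder\'on--Zygmund operator. This is the case if $w\in\W_{p_1}$ for some $p_1\in(p,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{nec}. For (b), \eqref{Lp} and (ii) give $\int|Tf|^pw\lesssim\int(Mf)^pMw$, and we apply Lemma \ref{local}(b). The last assertion holds because $L^{q_1}\subset L^{q,1}$ on a probability space when $q_1>q$.
\end{proof}

\begin{remark}
Up to the endpoint, the exponents for a given weight can be found by testing on sets. Suppose that $0<p_1\le1$ and
\begin{equation}\label{sets}
\int_EMw\le C\int(M\chi_E)^{p_1}w\qquad\text{for all measurable }E .
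\end{equation}
For $E_k=\{|f|>2^k\}$ we have $M\chi_{E_k}\le\min(1,2^{-k}Mf)$. Hence $\sum_k2^{kp}(M\chi_{E_k})^{p_1}\lesssim(Mf)^p$ for $p<p_1$, which gives Theorem \ref{main}(c). So \eqref{FS} and \eqref{CF} hold for all $p<p_1$. Conversely, either of them with exponent $p_1$ (and $T=R_1$) implies \eqref{sets}.
\end{remark}

\subsection{Applications}
Only weighted Lebesgue inequalities are used in Theorem \ref{extrap}, so it covers other operators.
\begin{itemize}
\item If $1<p\le r$ and $w\in\W_{p/r}$, then \eqref{CFr} holds for any operator bounded on $L^p(V)$ for all $V\in A_1$. Examples are the Carleson operator and commutators with BMO functions.
\item If $T$ satisfies \eqref{CF} for all $A_1$ weights, it satisfies \eqref{CF} for $w\in\W_{p_1}$, $p<p_1\le1$, by Theorem \ref{main}(d) and Lemma \ref{local}(b). This applies to maximal truncations \cite{CF74} and to rough homogeneous singular integrals with bounded angular part \cite{LPRR}.
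\end{itemize}

\section{Counterexamples built on a power weight}\label{secex}

In this section $n=1$ and $H$ is the Hilbert transform. For a Lipschitz function $A$, the Calder\'on commutator $\mathcal C_A$ is the singular integral with kernel $(A(x)-A(y))/(x-y)^2$. It is a Calder\'on--Zygmund operator \cite{Ca65}.

\begin{theorem}\label{examples}
Let $0<p\le1$ and $q=1/(1-p)$. For each of the following properties there is a weight which has it and satisfies \eqref{tail}.
\begin{enumerate}[label=(\alph*)]
\item Given $1<t<q$, we have $\|w\|_{t,I}\le C|I|^{-1}\int M\chi_I\,w$ for all intervals $I$, so that $w\in C_1\subset C_p$, but \eqref{FS} fails and \eqref{CF} fails for $H$.
\item Inequality \eqref{FS} holds and \eqref{CF} fails for $H$. If $p<1$ and $t>1$ is given, we can also have $Mw\prec_{q,t}w$.
\item If $p<1$: \eqref{CF} holds for $H$ and fails for some $\mathcal C_A$.
\end{enumerate}
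\end{theorem}

The three weights have the same form. Fix $a\in(1-p,1)$ and put $\rho_i=8^i$ and $w_0=|x|^{-a}\chi_{(-\infty,0)}$. Given bounded $u_i\ge0$ supported in $[0,1]$ with $\int u_i\le1$, define
\begin{equation}\label{glue}
w=w_0+\sum_{i\ge1}\tilde u_i,\qquad\tilde u_i(x)=\rho_i^{-a}u_i(x/\rho_i-1).
\end{equation}
Then $w([-R,R])\lesssim R^{1-a}$, so \eqref{tail} holds. The function $\tilde u_i$ lives on $J_i=[\rho_i,2\rho_i]$, and the intervals $J_i^*=[\rho_i/2,4\rho_i)$ are disjoint.

\begin{lemma}\label{gluelemma}
(1) If $\sup_i\|u_i\|_q<\infty$, then $Mw\prec_qw$. For $p<1$ the same holds with $L^{q,t}$ and $\prec_{q,t}$.

(2) If $p<1$ and $\int|Hf|^pu_i\le C\|f\|_1^p$ for all $f$ and $i$, then \eqref{CF} holds for $H$.

(3) Let $f\ge0$ be supported in $[0,1]$ with $\int f=1$, and let $\tilde f(x)=f(x/\rho_i-1)$. Then
\[
\int(M\tilde f)^pw\lesssim\rho_i^{1-a}\Big(1+\int(Mf)^pu_i\Big).
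\]
\end{lemma}

\begin{proof}
(1) Given $x$, remove from $w$ the term $\tilde u_i$ with $x\in J_i^*$, if there is one. What remains is $O(|x|^{-a})$ within distance $|x|/4$ of $x$. Together with the bound for $w([-R,R])$ this gives
\[
Mw\lesssim|x|^{-a}+\sum_i\chi_{J_i^*}M\tilde u_i .
\]
Cutting along dyadic annuli shows that $|x|^{-a}\prec_\infty w_0$. We pair $\chi_{J_i^*}M\tilde u_i$ with $w_0\chi_{[-2\rho_i,-\rho_i]}$ in the interval $[-4\rho_i,4\rho_i]$, and use the boundedness of $M$ on $L^q$ or $L^{q,t}$.

(2) Write $f_1=f\chi_{J_i^*}$ and $f_2=f-f_1$. By hypothesis, $\int|Hf_1|^p\tilde u_i\lesssim\rho_i^{1-a}\inf_{J_i}(Mf)^p$. For $x,y\in J_i$ the smoothness of the kernel gives
\[
|Hf_2(x)|\le|Hf(y)|+|Hf_1(y)|+CMf(y).
\]
Raise this to the power $p$, average in $y$ and use Kolmogorov's inequality for $Hf_1$. Summing in $i$ we obtain
\[
\int|Hf|^pw\lesssim\int\big(|Hf|^p+(Mf)^p\big)|x|^{-a}\lesssim\int(Mf)^p|x|^{-a}\lesssim\int(Mf)^pw_0 .
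\]
Here we used \eqref{CF} for the $A_1$ weight $|x|^{-a}$ and Lemma \ref{local}(b).

(3) Outside $J_i^*$ we have $M\tilde f\lesssim\min(1,\rho_i/|x|)$. This region contributes at most $C\sum_{j\ge0}2^{-jp}(2^j\rho_i)^{1-a}\lesssim\rho_i^{1-a}$. On $J_i^*$ we change variables.
\end{proof}

\subsection{A periodic example}

\begin{proof}[Proof of Theorem \ref{examples}(a)]
Choose $a\in(1-p,1/t)$ and $\epsilon>0$ with $t(1+\epsilon-p)\le1+\epsilon$. For small $\delta>0$ take an integer $N$ with $\log N\ge\delta^{-1-\epsilon}$, and set
\[
u=\delta^{p-1-\epsilon}\sum_{j=0}^{N-1}\chi_{[j/N,\,(j+\delta^{1+\epsilon})/N]},\qquad f=\delta^{-1}\sum_{j=0}^{N-1}\chi_{[j/N,\,(j+\delta)/N]} .
\]
Then $\int u=\delta^p$, $\|u\|_t\le1$, $\int f=1$ and $\int(Mf)^pu\le1$. If $\delta^{1+\epsilon}\le Nx-j\le\delta$, then $Mu(x)\ge\delta^p/(Nx-j)$. Therefore $\int f^pMu\ge\epsilon\log(1/\delta)$. Define $w$ by \eqref{glue} with a sequence $\delta_i\to0$. By Lemma \ref{gluelemma}(3), condition (c) of Theorem \ref{main} fails. Hence \eqref{FS} fails, and so does \eqref{CF} for $H$, by Theorem \ref{thCF}(a).

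To check the reverse H\"older inequality let $d=|I|+\operatorname{dist}(I,0)$. Integration over $[-2d,-d]$ gives $|I|^{-1}\int M\chi_I\,w\gtrsim d^{-a}$. Since $\int_{-d}^dw^t\lesssim d^{1-at}$, we are done if $|I|\ge d/4$. Otherwise $w_0\lesssim d^{-a}$ on $I$, and $I$ meets at most one $J_i$, for which $\rho_i\sim d$. After rescaling it suffices to prove
\[
\|u\|_{t,I}\lesssim1+\frac1{|I|}\int M\chi_I\,u
\]
when $I$ meets $[0,1]$. If $|I|\ge1/N$, the left-hand side is bounded, by periodicity. If $|I|<1/N$, the last term is at least $c\sum_{1\le j\le N/2}\delta^p/j\gtrsim\delta^p\log N\ge\|u\|_\infty$.
\end{proof}

\subsection{Two examples of Cantor type}
Let $m\ge16$ be even. The implicit constants below do not depend on $m$ or $N$. Let $I$ be an interval with center $c$ and length $\ell$. Its children are the $m$ intervals of length $\ell/m^2$ centered at $c+j\ell/(4m)$, with $j$ odd and $|j|<m$. The rest of $I$ is called its gap. Let $E^0(I)$ and $E^1(I)$ be the intervals of length $\ell/(4m)$ centered at $c$ and at $c+\ell/4$. They are at distance at least $\ell/(16m)$ from the children and at least $\ell/8$ from $\R\setminus I$.

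Starting from $[0,1]$ we obtain generations $\mathcal G_k$ of $m^k$ intervals of length $m^{-2k}$. Let $\mathbb E_k$ be the arithmetic mean over $\mathcal G_k$, and let $f_N$ be the uniform probability density on the union of $\mathcal G_N$. For $\nu=0,1$ define $u^\nu$ by
\begin{equation}\label{unu}
\int\phi\,u^\nu=\frac1N\sum_{k=0}^{N-1}m^{-kp}\,\mathbb E_k\big[\phi_{E^\nu(I)}\big].
\end{equation}
Thus $\int u^\nu\le1$, and $u^\nu$ takes the values $4m^{1+k(1-p)}/N$ on disjoint sets of measure $m^{-k-1}/4$. It follows that
\begin{equation}\label{norms}
\|u^\nu\|_q=(4m/N)^p,\qquad\|u^\nu\|_{L^{q,t}}\lesssim m^pN^{1/t-1}\quad(p<1).
\end{equation}

For integrable $f\ge0$ and $I\in\mathcal G_k$ put
\[
F(I)=m^k\int_If,\qquad\Delta(I)=\frac1m\sum_J|F(J)-F(I)|,
\]
where $J$ runs over the children of $I$. The integral of $f$ over the gap of $I$ is at most $m^{-k}\Delta(I)$. Let $I_0\supset\dots\supset I_k=I$ be the ancestors of $I$, and let $x\in E^\nu(I)$. For $j<k$ the distance from $x$ to the gap of $I_j$ is at least $m^{-2j-2}/8$. Its distance to the children of $I_j$ other than $I_{j+1}$ is at least $m^{-2j-1}/4$. Hence
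\begin{equation}\label{far}
\int_{\R\setminus I}\frac{f(y)}{|x-y|}\,dy\lesssim\|f\|_1+\sum_{j<k}m^{j+1}\big(F(I_j)+m\Delta(I_j)\big).
\end{equation}

For $f=f_N$ and $k<N$ we have $F=1$ and $\Delta=0$, so \eqref{far} is $O(m^k)$. This also bounds $M(f_N\chi_{\R\setminus I})(x)$. An interval of length $L$ containing $x$ meets $O(mL/|I|)$ children of $I$, each of mass $m^{-k-1}$. Therefore $Mf_N\lesssim m^k$ on $E^\nu(I)$, and
\begin{equation}\label{cost}
\int(Mf_N)^pu^\nu\lesssim1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Let $I\in\mathcal G_k$, $k<N$, and $x\in E^1(I)$. All the children of $I$ lie to the left of $x$, so
\[
H(f_N\chi_I)(x)\gtrsim\sum_{j=1}^m\frac{m^{-k-1}}{j|I|/m}\ge m^k\log m .
\]
For large $m$, \eqref{far} and \eqref{unu} give $\int|Hf_N|^pu^1\gtrsim(\log m)^p$. Take $u_i=u^1$ in \eqref{glue}, with $m=m_i\to\infty$ and $N=N_i$ so large that the norms in \eqref{norms} are at most $1$. Then \eqref{FS} holds by Lemma \ref{gluelemma}(1) and Theorem \ref{main}, while \eqref{CF} fails by \eqref{cost} and Lemma \ref{gluelemma}(3).
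\end{proof}

For the last part we use the strict concavity of $t^p$, which makes $\Delta$ small in most generations.

\begin{lemma}\label{concave}
If $p<1$ and $N\ge N_0(m,p)$, then $\int|Hf|^pu^0\le C_p\|f\|_1^p$ for all $f$.
\end{lemma}

\begin{proof}
We may assume that $f\ge0$ and $\|f\|_1=1$. Let $I\in\mathcal G_k$ have center $c$ and length $\ell$, and let $x\in E^0(I)$. For $y$ in a child $J$ with center $c_J$,
\[
\Big|\frac1{x-y}-\frac1{c-c_J}\Big|\lesssim\frac{\ell/m}{|c-c_J|^2},\qquad\text{and}\qquad\sum_J\frac1{c-c_J}=0 .
\]
So $H(f\chi_J)(x)=m^{-k-1}F(J)\kappa_J$ for numbers $\kappa_J$ such that $|\kappa_J|$ and $|\sum_J\kappa_J|$ are $O(m/\ell)$. Consequently
\[
\Big|\sum_JH(f\chi_J)(x)\Big|\lesssim m^k\big(F(I)+m\Delta(I)\big).
\]
By Kolmogorov's inequality, the gap of $I$ contributes at most $C(m^{k+1}\Delta(I))^p$ to the average of $|Hf|^p$ on $E^0(I)$. We insert these two bounds and \eqref{far} in \eqref{unu} and sum the geometric series. The result is
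\begin{equation}\label{sum}
\int|Hf|^pu^0\lesssim1+\frac1N\sum_{k=0}^{N-1}\mathbb E_k\big[F^p+(m\Delta)^p\big].
\end{equation}

On the compact set $\{t\in[0,\infty)^m:\frac1m\sum t_j\le1\}$ the function $1-\frac1m\sum t_j^p$ is nonnegative, and it vanishes only at $(1,\dots,1)$. By compactness and homogeneity there is $K=K(m,p)$ such that
\[
(m\Delta(I))^p\le F(I)^p+K\Big(F(I)^p-\frac1m\sum_JF(J)^p\Big).
\]
By Jensen's inequality $\mathbb E_k[F^p]\le1$, and the terms containing $K$ telescope. Thus the sum in \eqref{sum} is at most $2N+K$, and it suffices to take $N\ge K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(c)]
Let $A'(x)=\operatorname{sign}(x-c_I)$ on the gap of each $I\in\mathcal G_k$, $k<N$, where $c_I$ is the center of $I$, and let $A'=0$ elsewhere. The gaps are disjoint, so $|A'|\le1$.

Fix such an $I$, of length $\ell$, and let $x\in E^0(I)$. Suppose that $y$ lies in a child of $I$ and $d=|y-c_I|\ge\ell/m$. Between $c_I$ and $y$ the children occupy a length of at most $3d/m$, so
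\[
A(y)-A(x)\ge d-\frac{6d}m-\frac d8\ge\frac d2 .
\]
The kernel of $\mathcal C_A$ is therefore at most $-1/(8d)$ at $(x,y)$. These points $y$ contribute at least $cm^k\log m$ to $-\mathcal C_Af_N(x)$. The four remaining children and, by \eqref{far}, the complement of $I$ contribute $O(m^k)$. For large $m$ we conclude that $\int|\mathcal C_Af_N|^pu^0\gtrsim(\log m)^p$.

Take $u_i=u^0$ in \eqref{glue}, with $m_i\to\infty$ and $N_i\ge N_0(m_i,p)$, and let $A_i$ be the corresponding functions. By Lemma \ref{concave} and Lemma \ref{gluelemma}(2), \eqref{CF} holds for $H$. By \eqref{cost} and Lemma \ref{gluelemma}(3), it fails for the commutator of the Lipschitz function whose derivative is $\sum_iA_i'(x/\rho_i-1)$.
\end{proof}

These examples bear on the earlier results as follows.
\begin{itemize}
\item By (a), the hypothesis $C_{1+\epsilon}$ of \cite{CLPR} cannot be weakened to $C_1$, nor to $C_{p+\epsilon}$ when $p<1$. By (b), the Lorentz index $1$ in Theorem \ref{thCF}(b) cannot be increased.
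\item A $C_{1+\epsilon}$ weight satisfying \eqref{tail} is in $\W_1$, by \cite{CLPR} and Theorem \ref{thCF}(a). The weight in (b) for $p=1$ is in $\W_1$ and in no $C_{1+\epsilon}$. Taking $a$ close to $1$ we see that for each $p<1$ Theorem \ref{thCF}(b) covers strictly more weights than $C_{1+\epsilon}$.
\item The weight in (b) can be made positive a.e.\ without changing the proof. Add $|x|^{-a}$ on $(0,4)$ and $\|f_{N_i}\|_\infty^{-p}|x|^{-a}$ on $J_i^*$. Then $L^1(w)$ is a Banach lattice on which \eqref{FS} holds and \eqref{CF} fails. So some additional hypothesis, such as that of \cite{Le20b}, is needed for their equivalence.
\end{itemize}
We do not know whether part (c) remains true for $p=1$.

\begin{thebibliography}{99}

\bibitem{AP94} J. \'Alvarez and C. P\'erez, \emph{Estimates with $A_\infty$ weights for various singular integral operators}, Boll. Un. Mat. Ital. A (7) \textbf{8} (1994), 123--133.

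\bibitem{Ca65} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{CLRT} J. Canto, K. Li, L. Roncal and O. Tapiola, \emph{$C_p$ estimates for rough homogeneous singular integrals and sparse forms}, arXiv:1909.08344.

\bibitem{CLPR} M. E. Cejas, K. Li, C. P\'erez and I. P. Rivera-R\'ios, \emph{Vector-valued operators, optimal weighted estimates and the $C_p$ condition}, arXiv:1712.05781.

\bibitem{CF74} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{DR} J. Duoandikoetxea and M. Rosenthal, \emph{Boundedness properties in a family of weighted Morrey spaces with emphasis on power weights}, arXiv preprint, October 2019.

\bibitem{FS72} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

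\bibitem{JT85} B. Jawerth and A. Torchinsky, \emph{Local sharp maximal functions}, J. Approx. Theory \textbf{43} (1985), 231--270.

\bibitem{Le04} A. K. Lerner, \emph{Weighted norm inequalities for the local sharp maximal function}, J. Fourier Anal. Appl. \textbf{10} (2004), 465--474.

\bibitem{Le10} A. K. Lerner, \emph{Some remarks on the Fefferman--Stein inequality}, J. Anal. Math. \textbf{112} (2010), 329--349.

\bibitem{Le20a} A. K. Lerner, \emph{A characterization of the weighted weak type Coifman--Fefferman and Fefferman--Stein inequalities}, arXiv:1910.07245.

\bibitem{Le20b} A. K. Lerner, \emph{A note on the Coifman--Fefferman and Fefferman--Stein inequalities}, arXiv:1912.11824.

\bibitem{LN19} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{LO26} A. K. Lerner and S. Ombrosi, \emph{The $C_p$ conjecture of Muckenhoupt}, arXiv:2610.34099.

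\bibitem{LPRR} K. Li, C. P\'erez, I. P. Rivera-R\'ios and L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. \textbf{29} (2019), 2526--2564.

\bibitem{Mu81} B. Muckenhoupt, \emph{Norm inequalities relating the Hilbert transform to the Hardy--Littlewood maximal function}, Functional analysis and approximation (Oberwolfach, 1980), Birkh\"auser, 1981, 219--231.

\bibitem{Ru84} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Sa83} E. T. Sawyer, \emph{Norm inequalities relating singular integrals and the maximal function}, Studia Math. \textbf{75} (1983), 253--263.

\bibitem{Ya90} K. Yabuta, \emph{Sharp maximal function and $C_p$ condition}, Arch. Math. \textbf{55} (1990), 151--155.

\bibitem{Zo86} C. T. Zorko, \emph{Morrey space}, Proc. Amer. Math. Soc. \textbf{98} (1986), 586--592.

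\end{thebibliography}

\end{document}
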